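# A short proof of the Burq–Krieger theorem on supercritical random data for a wave maps type equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Burq and Krieger proved global existence for a fractional wave maps type equation on $\mathbb R^{1+3}$, for small supercritical data randomized in three successive ways. We give a short proof for the full range of parameters. It rests on one bilinear estimate, in a norm for which the random free wave is itself small. The proof also shows that one of the three randomizations suffices.

## 1. Introduction

Write $D=\sqrt{-\Delta}$, $\partial=(\partial_t,\nabla)$, $\Box=-\partial_t^2+\Delta$, $u[t]=(u(t),\partial_tu(t))$, and
$$Q(a,b)=\nabla a\cdot\nabla b-\partial_ta\,\partial_tb .$$
For $0<\alpha<\frac14$, consider the following equation for a complex-valued function on $\mathbb R^{1+3}$:
$$\Box u=Q(D^{-\alpha}u,D^{-\alpha}u).\tag{1}$$
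Its critical Sobolev exponent is $s_\alpha=\frac32-2\alpha$.

### The known result

Burq and Krieger [3] randomize a function $f$ first in the angular frequency variable, then in the radial one, and finally on unit frequency cubes. The last step is the Wiener randomization of [1, 12]. Section 5 recalls the first two steps.

**Theorem A** ([3, Theorem 2.4]). *Let $0<\alpha<\frac14$, $s>s_\alpha-\frac\alpha2$ and $\|f\|_{H^s}<\varepsilon$, with $\varepsilon$ small. Let $z$ be the evolution under $e^{-itD}$ of the threefold randomization of $f$. Outside a set of probability $\lesssim e^{-c/\varepsilon}$ for the first two steps, and then a set of probability $<e^{-c/\sqrt\varepsilon}$ for the third, (1) has a global solution $u=z+v$ with $u[0]=z[0]$ and $v\in L^\infty_t\dot H^{s_\alpha}$.*

The proof in [3] is the only one I know. It first derives Strichartz estimates beyond the admissible range, using the Burq–Lebeau bases of spherical harmonics [4] and Sterbenz's Bessel function estimates [13]. It then places $v$ in the null frame spaces of Tataru and Tao [15, 14]. The $zz$, $zv$ and $vv$ interactions are estimated separately, each split by frequency and modulation, and several also by angle. In the deterministic theory of wave maps, Candy and Herr [5] replaced null frames by the space $U^2$ and bilinear restriction estimates. We need neither null frames nor bilinear restriction theory.

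### What is new

Let $\Pi_k$ be Fourier multipliers with uniformly bounded symbols, supported in boundedly overlapping cubes of diameter $\sim1$. Let $h_k$ be independent real random variables that are *sub-Gaussian*, meaning that $\mathbb Ee^{\gamma h_k}\le e^{C\gamma^2}$ for all $k$ and all real $\gamma$. We use only Khinchin's inequality [2, Lemma 3.1]:
$$\Big\|\sum_kc_kh_k\Big\|_{L^m(\Omega)}\lesssim\sqrt m\,\Big(\sum_k|c_k|^2\Big)^{1/2},\qquad m\ge2.\tag{2}$$
The usual complex coefficients are therefore allowed too. The Wiener randomization of $g$ is $g^\omega=\sum_kh_k(\omega)\Pi_kg$.

**Theorem 1.** *Let $0<\alpha<\frac14$ and $s>s_\alpha-\frac\alpha2$. There are $c,\delta_0>0$ with the following property. Let $\|g\|_{H^s}\le\delta\le\delta_0$ and $z=e^{-itD}g^\omega$. With probability at least $1-e^{-c/\delta^2}$, equation (1) has a global solution $u=z+v$ with*
$$v[0]=0,\qquad (v,\partial_tv)\in (C\cap L^\infty)(\mathbb R;\dot H^{s_\alpha}\times\dot H^{s_\alpha-1}).$$
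*Here $\partial D^{-\alpha}u\in L^2_{\rm loc}$, and (1) holds in the sense of distributions.*

Theorem A follows because the first two randomizations keep the $H^s$ norm small (Section 5). In particular, the enlarged Strichartz range, which appeared crucial in [3, Remark 2.1], is not needed.

The idea is to measure a function by two admissible Strichartz norms and by the 2-variation of its wave profile, *leaving out the energy norm*. The variation vanishes on free waves, and Wiener randomization improves the Strichartz norms by at least $\alpha/2$ derivatives. Thus $z$ and $v$ are small in the same scale-invariant norm. A single estimate, Proposition 7, then handles every interaction.

Apart from (2), we use only textbook analysis. The known ingredients are short, so we reprove them:

- Lemma 2 is the refined Strichartz estimate of Klainerman and Tataru [10]. It was applied to Wiener randomization in [7].
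- Lemma 3 is the $V^2\subset U^r$ argument of Koch and Tataru [11]; see also [8].
- The square function bound in Lemma 4 is classical; see [6].

Combining the identity for $\Box(ab)$ with a splitting in modulation is a standard idea in wave maps [9, 15, 5]. Lemmas 5 and 6 implement it by cutting the time axis into intervals.

## 2. The norms and three linear estimates

Fix
$$p=\frac2{1-\alpha},\qquad q=\frac2\alpha,\qquad \sigma=s_\alpha-1=\frac12-2\alpha>0 .$$
Then $2<p<q<\infty$ and $\frac1p+\frac1q=\frac12$. The pair $(r,\tilde r)$ always stands for $(p,q)$ or $(q,p)$. Primes denote conjugate exponents, and $L^rL^{\tilde r}=L^r_tL^{\tilde r}_x$.

A function has *frequency $\lambda$* if its spatial Fourier transform is supported in $\{\lambda/2\le|\xi|\le2\lambda\}$. It has *frequency $\lesssim\lambda$* if this support lies in $\{|\xi|\lesssim\lambda\}$. We write $u=\sum_{\lambda\in2^{\mathbb Z}}u_\lambda$ for the Littlewood–Paley decomposition.

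In Sections 2 and 3, the functions of $(t,x)$ in all statements have bounded frequency and lie in $C(\mathbb R;L^2)$. Those to which $\Box$ is applied lie in $C^1(\mathbb R;L^2)$. By Bernstein's inequality, both classes are closed under products.

For an interval $J$, set
$$\|F\|_{N(J)}^2=\sup_{\{I_j\}}\sum_{j,\pm}\Big\|\int_{I_j}e^{\pm itD}F(t)\,dt\Big\|_{L^2_x}^2 .$$
The supremum is over finite families of non-overlapping bounded subintervals of $J$. Put $N=N(\mathbb R)$. For non-overlapping intervals $J_n$, the definition gives
$$\sum_n\|F\|_{N(J_n)}^2\le\|F\|_N^2.\tag{3}$$

The *profiles* $\Phi^\pm_u(t)=e^{\pm itD}(\partial_t\mp iD)u(t)$ satisfy
$$\int_{t_1}^{t_2}e^{\pm itD}\Box u\,dt=\Phi_u^\pm(t_1)-\Phi_u^\pm(t_2).\tag{4}$$
When $u$ is only $C^1$ in time, (4) is the definition of its left side. Thus $\|\Box u\|_N$ is the 2-variation of the profiles.

Finally, define
$$\|w\|_{S_\lambda}=\lambda^{-2/p}\|w\|_{L^pL^q}+\lambda^{-2/q}\|w\|_{L^qL^p},$$
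$$\|u\|_{X_\lambda}=\|\partial u\|_{S_\lambda}+\|\Box u\|_N,\qquad \|u\|_X=\sum_\lambda\lambda^\sigma\|u_\lambda\|_{X_\lambda}.$$

**Lemma 2.** *Let $0<\mu\le\lambda$. Suppose $f$ and $F$ have spatial Fourier support in a ball $B\subset\{|\xi|\lesssim\lambda\}$ of radius $O(\mu)$. Then*
$$\|e^{\pm itD}f\|_{L^rL^{\tilde r}}\lesssim(\lambda\mu)^{1/r}\|f\|_{L^2},\qquad 
\|F\|_N\lesssim(\lambda\mu)^{1/r}\|F\|_{L^{r'}L^{\tilde r'}}.$$

*Proof.* Let $T$ be the multiplier whose symbol is a real bump function at scale $\mu$, equal to $1$ on $B$. The kernel $\kappa$ of $T^2$ satisfies
$$|\kappa(x)|+\lambda^{-1}|\nabla\kappa(x)|\lesssim\mu^3(1+\mu|x|)^{-3}.$$
A sphere meets any ball of radius $R$ in area $O(R^2)$. Hence the mean of $(1+\mu|x|)^{-3}$ over any sphere of radius $|t|$ is $O((1+\mu|t|)^{-2})$. Kirchhoff's formula now gives
$$|\cos(tD)\kappa(x)|=\Big|\frac1{4\pi}\int_{S^2}(\kappa+t\theta\cdot\nabla\kappa)(x+t\theta)\,d\theta\Big|\lesssim\frac{\mu^3(1+\lambda|t|)}{(1+\mu|t|)^2}\le\frac{\lambda\mu}{|t|}.$$
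By interpolation with the $L^2$ bound, $\cos(tD)T^2$ maps $L^{\tilde r'}$ to $L^{\tilde r}$ with norm $\lesssim(\lambda\mu/|t|)^{2/r}$. The Hardy–Littlewood–Sobolev inequality then yields
$$\sum_\pm\Big\|\int e^{\pm itD}TG\,dt\Big\|_{L^2}^2=2\iint\big\langle\cos((t-t')D)T^2G(t),G(t')\big\rangle\,dt\,dt'\lesssim(\lambda\mu)^{2/r}\|G\|_{L^{r'}L^{\tilde r'}}^2 .$$
The first claim follows by duality. For the second, take $G=1_{I_j}F$ and sum over $j$, using $r'\le2$. ∎

The case $\mu=\lambda$ is the usual Strichartz estimate.

**Lemma 3.** *If $u$ has frequency $\lambda$ and $u[t_0]=0$ for some $t_0\in J$, then*
$$\|1_J\partial u\|_{L^\infty L^2}+\|1_J\partial u\|_{S_\lambda}\lesssim\|\Box u\|_{N(J)}.$$

*Proof.* Normalize $\|\Box u\|_{N(J)}=1$, and let $\Phi=\Phi_u^\pm$. By (4), $\|\Phi(t)\|_{L^2}\le1$ on $J$. The functions $\partial_tu$ and $Du$ are linear combinations of the two functions $e^{\mp itD}\Phi_u^\pm$, and $\nabla D^{-1}$ is bounded on every Lebesgue space at frequency $\lambda$. So it remains to bound $e^{\mp itD}\Phi$ in $S_\lambda$.

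Starting from $t_0$ and moving in either direction, cut $J$ whenever $\Phi$ has moved by $2^{-n}$ in $L^2$ since the previous cut. By (4), there are at most $4^n$ cuts. Freezing $\Phi$ between cuts gives a step function $\Phi_n$ within $2^{-n}$ of $\Phi$. Put $\Phi_0=0$. Then $\Phi=\sum_{n\ge1}(\Phi_n-\Phi_{n-1})$, and the $n$th term has $O(4^n)$ steps, each of $L^2$ norm $O(2^{-n})$. Applying Lemma 2 on each step gives
$$\|1_Je^{\mp itD}(\Phi_n-\Phi_{n-1})\|_{L^rL^{\tilde r}}\lesssim4^{n/r}2^{-n}\lambda^{2/r}.$$
This is summable in $n$ because $r>2$. ∎

**Lemma 4.** *Let $\mu\le\lambda$. If $F$ has frequency $\lesssim\mu$ and $w$ has frequency $\lesssim\lambda$, then*
$$\|Fw\|_N\lesssim(\lambda\mu)^{1/p}\|F\|_{L^2L^2}\|w\|_{L^qL^p}.$$

*Proof.* Choose $\psi\in C_c^\infty(\mathbb R^3)$ whose integer translates sum to $1$. Write $w=\sum_{k\in\mathbb Z^3}w_k$, where $\widehat{w_k}=\psi(\xi/\mu-k)\widehat w$. That is,
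$$w_k(x)=\int\check\psi(y)e^{ik\cdot y}w(x-y/\mu)\,dy .$$
If $\sum|c_k|^2=1$, Parseval's identity on each period cube and the decay of $\check\psi$ give $\int|\check\psi(y)|\,|\sum c_ke^{ik\cdot y}|^2dy\lesssim1$. By Cauchy–Schwarz and $\ell^2$ duality,
$$W(x)^2:=\sum_k|w_k(x)|^2\lesssim\int|\check\psi(y)|\,|w(x-y/\mu)|^2dy .$$
Since $p\ge2$, it follows that $\|W\|_{L^qL^p}\lesssim\|w\|_{L^qL^p}$.

The products $Fw_k$ have Fourier support in boundedly overlapping balls of radius $O(\mu)$. By Plancherel, Lemma 2 and Minkowski's inequality (as $p',q'\le2$),
$$\|Fw\|_N^2\lesssim\sum_k\|Fw_k\|_N^2\lesssim(\lambda\mu)^{2/p}\sum_k\|Fw_k\|_{L^{p'}L^{q'}}^2\le(\lambda\mu)^{2/p}\|FW\|_{L^{p'}L^{q'}}^2 .$$
Now apply Hölder's inequality, with $\frac1{p'}=\frac12+\frac1q$ and $\frac1{q'}=\frac12+\frac1p$. ∎

## 3. The null form estimate

We first approximate a function by free waves glued together on the time scale $1/d$.

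**Lemma 5.** *Let $u$ have frequency $\lambda$, and let $d>0$. Then $u=u^\flat+u^\sharp$, where both terms have frequency $\lambda$, the term $u^\flat$ is smooth in time, and*
$$d^{1/2}\|\partial u^\sharp\|_{L^2L^2}+d^{-1/2}\|\Box u^\flat\|_{L^2L^2}+\|\partial u^\flat\|_{S_\lambda}\lesssim\|u\|_{X_\lambda}.$$

*Proof.* Choose $\phi\in C_c^\infty(-1,1)$ whose integer translates sum to $1$. Set $\phi_n(t)=\phi(td-n)$ and $J_n=[\frac{n-1}d,\frac{n+1}d]$. Let $z_n$ be the free wave with $z_n[n/d]=u[n/d]$, and put $w_n=u-z_n$. Define
$$u^\flat=\sum_n\phi_nz_n,\qquad u^\sharp=\sum_n\phi_nw_n .$$
Since $\sum\phi_n'=\sum\phi_n''=0$, we have $\Box u^\flat=\sum_n(\phi_n''w_n+2\phi_n'\partial_tw_n)$. Hence
$$|\partial u^\sharp|+d^{-1}|\Box u^\flat|\lesssim\sum_n1_{J_n}\big(|\partial w_n|+d|w_n|\big).\tag{5}$$

Let $e_n=\|\Box u\|_{N(J_n)}$. By (3), $\sum e_n^2\le2\|\Box u\|_N^2$. By Lemma 3,
$$\|1_{J_n}\partial w_n\|_{L^2L^2}\lesssim d^{-1/2}e_n,\qquad\|1_{J_n}\partial w_n\|_{S_\lambda}\lesssim e_n .$$
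The function $d\,w_n(t)=d\int_{n/d}^t\partial_tw_n$ obeys the same two bounds on $J_n$.

The $J_n$ overlap boundedly, and all time exponents are at least $2$. So the right side of (5) has norm $\lesssim d^{-1/2}\|\Box u\|_N$ in $L^2L^2$, and norm $\lesssim\|\Box u\|_N$ in $S_\lambda$. Since $u^\flat=u-u^\sharp$, the lemma follows. ∎

**Lemma 6.** *If $F=\Box G+H$, then for every $d>0$,*
$$\|F\|_N\lesssim d^{-1/2}\|F\|_{L^2L^2}+d^{1/2}\|\partial G\|_{L^2L^2}+\|H\|_N .$$

*Proof.* Choose $t_n\in[\frac nd,\frac{n+1}d)$ at which $\|\partial G(t)\|_{L^2}^2$ is at most its mean over that interval. Then
$$\sum_n\|\partial G(t_n)\|_{L^2}^2\le d\,\|\partial G\|_{L^2L^2}^2.$$
Given non-overlapping intervals $I_j$, cut each at the first and last of the points $t_n$ that it contains, if there are any. This splits $I_j$ into at most two intervals of length $\le2/d$ and at most one interval $[t_m,t_n]$ with $m<n$.

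On a short interval $I$, Cauchy–Schwarz gives
$$\Big\|\int_Ie^{\pm itD}F\,dt\Big\|_{L^2}\lesssim d^{-1/2}\|1_IF\|_{L^2L^2}.$$
On $[t_m,t_n]$, formula (4) gives
$$\Big\|\int_{t_m}^{t_n}e^{\pm itD}F\,dt\Big\|_{L^2}\lesssim\|\partial G(t_m)\|_{L^2}+\|\partial G(t_n)\|_{L^2}+\Big\|\int_{t_m}^{t_n}e^{\pm itD}H\,dt\Big\|_{L^2}.$$
Square and sum, noting that each $t_n$ occurs at most twice. ∎

**Proposition 7.** *If $a$ has frequency $\mu$ and $b$ has frequency $\lambda\ge\mu$, then*
$$\|Q(a,b)\|_N\lesssim\mu^{\frac12-\alpha}\lambda^\alpha\,\|a\|_{X_\mu}\|b\|_{X_\lambda}.$$

*Proof.* Normalize both norms to $1$, and put $M=\mu^{\frac12-\alpha}\lambda^\alpha$. Split each factor at the frequency of the other: apply Lemma 5 to $a$ with $d=\lambda$, and to $b$ with $d=\mu$. Recall that $2/p=1-\alpha$ and $2/q=\alpha$. Using Bernstein's inequality for the undifferentiated terms, we obtain
$$\begin{aligned}
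\|(\partial a,\ \partial a^\flat,\ \mu a^\flat)\|_{L^pL^q}&\lesssim\mu^{1-\alpha},&\qquad\|(\partial a^\sharp,\ \lambda^{-1}\Box a^\flat)\|_{L^2L^2}&\lesssim\lambda^{-1/2},\\
\|(\partial b,\ \partial b^\flat,\ \lambda b^\flat)\|_{L^qL^p}&\lesssim\lambda^{\alpha},&\|(\partial b^\sharp,\ \mu^{-1}\Box b^\flat)\|_{L^2L^2}&\lesssim\mu^{-1/2}.
\end{aligned}$$
The identity $\Box(ab)=2Q(a,b)+a\Box b+b\Box a$, applied to $a^\flat$ and $b^\flat$, gives
$$2Q(a,b)=\Box(a^\flat b^\flat)+\underbrace{2Q(a^\flat,b^\sharp)-a^\flat\Box b^\flat}_{H_1}+\underbrace{2Q(a^\sharp,b)-b^\flat\Box a^\flat}_{H_2}.$$

By Hölder's inequality,
$$\mu^{-1/2}\|Q(a,b)\|_{L^2L^2}+\mu^{1/2}\|\partial(a^\flat b^\flat)\|_{L^2L^2}\lesssim\mu^{-1/2}\mu^{1-\alpha}\lambda^\alpha=M.$$
By Lemma 2 for a ball of radius $O(\lambda)$, and Hölder's inequality,
$$\|H_1\|_N\lesssim\lambda^\alpha\|H_1\|_{L^{q'}L^{p'}}\lesssim\lambda^\alpha\mu^{1-\alpha}\mu^{-1/2}=M.$$
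By Lemma 4,
$$\|H_2\|_N\lesssim(\lambda\mu)^{\frac{1-\alpha}2}\lambda^{-1/2}\lambda^\alpha=(\mu/\lambda)^{\alpha/2}M\le M.$$
Lemma 6 with $d=\mu$ completes the proof. ∎

## 4. Proof of Theorem 1

**Step 1: a solution exists whenever $\|z\|_X$ is small.** Let $X_0$ be the space of $v$ such that
$$(v,\partial_tv)\in C(\mathbb R;\dot H^{s_\alpha}\times\dot H^\sigma),\qquad v[0]=0,\qquad\|v\|_X<\infty .$$
Lemma 3 gives $\|\partial v\|_{L^\infty\dot H^\sigma}\lesssim\|v\|_X$ on $X_0$. A Cauchy sequence in $X_0$ therefore converges uniformly in $\dot H^{s_\alpha}\times\dot H^\sigma$, and then in $X$ by Fatou's lemma and (4). So $X_0$ is a Banach space.

Let $\Box^{-1}$ denote the solution operator with zero data at $t=0$. Define
$$\mathcal B(u,w)=\sum_{\mu,\lambda}\Box^{-1}F_{\mu\lambda},\qquad F_{\mu\lambda}=Q(D^{-\alpha}u_\mu,D^{-\alpha}w_\lambda).$$
Suppose $\mu\le\lambda$; the other case is symmetric. Then $F_{\mu\lambda}$ has frequency $\lesssim\lambda$. Littlewood–Paley projections are bounded on $N$, and at frequency $\lambda$ the operator $D^{-\alpha}$ is convolution with a kernel of $L^1$ norm $O(\lambda^{-\alpha})$. Since $\sigma=\frac12-2\alpha>0$, Lemma 3 and Proposition 7 give
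$$\begin{aligned}
\|\Box^{-1}F_{\mu\lambda}\|_X&\lesssim\sum_{\nu\in2^{\mathbb Z},\ \nu\lesssim\lambda}\nu^\sigma\|F_{\mu\lambda}\|_N\\
&\lesssim\lambda^\sigma\,\mu^{\frac12-\alpha}\lambda^\alpha\,(\mu\lambda)^{-\alpha}\|u_\mu\|_{X_\mu}\|w_\lambda\|_{X_\lambda}
=\mu^\sigma\|u_\mu\|_{X_\mu}\cdot\lambda^\sigma\|w_\lambda\|_{X_\lambda}.
\end{aligned}$$
Thus the series converges absolutely in $X_0$, and
$$\|\mathcal B(u,w)\|_X\le C_0\|u\|_X\|w\|_X .$$

Put $\eta=1/(8C_0)$. If $\|z\|_X\le\eta$, then $v\mapsto\mathcal B(z+v,z+v)$ maps the ball $\{\|v\|_X\le\eta\}$ of $X_0$ into itself, with Lipschitz constant at most $\frac12$. Let $v$ be its fixed point, and set $u=z+v$.

By the definition of $X$,
$$\|\partial D^{-\alpha}u_\lambda\|_{L^pL^q}\lesssim\lambda^{1/2}\|u\|_X,\qquad\|\partial D^{-\alpha}u_\lambda\|_{L^qL^p}\lesssim\lambda^{-\sigma}\|u\|_X .$$
Using the first bound for $\lambda\le1$ and the second for $\lambda>1$, we see that $\sum_\lambda\partial D^{-\alpha}u_\lambda$ converges absolutely in $L^2_{\rm loc}(\mathbb R^{1+3})$. Hence, with $w=u$, the series $\sum F_{\mu\lambda}$ converges in $L^1_{\rm loc}$ to $Q(D^{-\alpha}u,D^{-\alpha}u)$. So $u$ solves (1).

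**Step 2: $\|z\|_X$ is small with high probability.** Since $\Box z=0$, only the Strichartz norms need to be estimated. Let $m\ge q$. Apply Minkowski's inequality and (2), and then Lemma 2 with $\mu=\min(1,\lambda)$:
$$\begin{aligned}
\lambda^{-2/r}\|\partial z_\lambda\|_{L^m(\Omega;L^rL^{\tilde r})}&\lesssim\sqrt m\,\lambda^{-2/r}\Big(\sum_k\|\partial e^{-itD}\Pi_kg_\lambda\|_{L^rL^{\tilde r}}^2\Big)^{1/2}\\
&\lesssim\sqrt m\,\min(1,\lambda^{-1/r})\,\lambda\|g_\lambda\|_{L^2}.
\end{aligned}$$
Both values of $1/r$ are at least $\alpha/2$. Since $s_\alpha>0$ and $s>s_\alpha-\frac\alpha2$,
$$\big\|\,\|z\|_X\big\|_{L^m(\Omega)}\lesssim\sqrt m\sum_\lambda\lambda^{s_\alpha}\min(1,\lambda^{-\alpha/2})\|g_\lambda\|_{L^2}\lesssim\sqrt m\,\|g\|_{H^s}.$$
Chebyshev's inequality gives $\mathbb P(\|z\|_X>\eta)\le(C\sqrt m\,\delta/\eta)^m$. Take $m=(\eta/(eC\delta))^2$, which exceeds $q$ when $\delta$ is small. The probability is then at most $e^{-m}=e^{-c/\delta^2}$. ∎

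## 5. Deduction of Theorem A

We recall the first two randomizations of [3], where $f$ is assumed to have only dyadic frequencies $\lambda\ge1$. Fix such a $\lambda$. Expand $\widehat{f_\lambda}(\lambda\rho\theta)$ in an orthonormal basis $(Y_j)$ of $L^2(S^2)$; for us, any basis will do. Split each coefficient over a partition of $\{\rho\sim1\}$ into intervals $I$, and expand each piece in a Fourier series on $[0,4]$. This gives
$$\widehat{f_\lambda}(\lambda\rho\theta)=\sum_{j,I,\ell}c_{jI\ell}\,e^{i\pi\ell\rho/2}Y_j(\theta),\qquad\lambda^3\sum_{j,I,\ell}|c_{jI\ell}|^2\lesssim\|f_\lambda\|_{L^2}^2 .$$
The twice randomized function is $g=\sum_\lambda g^{(\lambda)}$, where
$$\widehat{g^{(\lambda)}}(\lambda\rho\theta)=\sum_{j,I,\ell}\beta_j\beta'_{jI\ell}\,c_{jI\ell}\,\chi_I(\rho)\,e^{i\pi\ell\rho/2}Y_j(\theta).\tag{6}$$
The random variables $\beta_j,\beta'_{jI\ell}$ are chosen independently for each $\lambda$, and independently of $\omega$. The $\chi_I$ are uniformly bounded cutoffs supported in $\{\rho\sim1\}$. They are left implicit in [3], and we allow them to localize either to $I$ or just to $\{\rho\sim1\}$. The datum in Theorem A is $g^\omega$.

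The law of $\beta'$ is not specified in [3]. What is used there, in the proof of Proposition 1.4, is that the products $\beta_j\beta'_{jI\ell}$ satisfy (2). We take this as the hypothesis of Theorem A. The remarks below weaken it.

*Proof of Theorem A.* Apply (2) to (6) at each $(\rho,\theta)$. Minkowski's inequality gives $\|g^{(\lambda)}\|_{L^m(\Omega;L^2)}\lesssim\sqrt m\,\|f_\lambda\|_{L^2}$. Square summing in $\lambda$, we get
$$\|g\|_{L^m(\Omega;H^s)}\lesssim\sqrt m\,\|f\|_{H^s}\le\sqrt m\,\varepsilon,\qquad m\ge2.\tag{7}$$
By Chebyshev's inequality as above, $\|g\|_{H^s}\le\sqrt\varepsilon$ outside a set of probability $e^{-c/\varepsilon}$. For each such $g$, Theorem 1 with $\delta=\sqrt\varepsilon$ gives the required solution for all $\omega$ outside a set of probability at most $e^{-c/\varepsilon}<e^{-c/\sqrt\varepsilon}$. ∎

**Remarks on the random coefficients.**

1. Suppose the $\chi_I$ localize to the intervals $I$ with bounded overlap, as the argument in [3] presumes. Parseval's identity then gives $\|g^{(\lambda)}\|_{L^2}^2\lesssim\lambda^3\sum|\beta_j\beta'_{jI\ell}c_{jI\ell}|^2$. So (7), and with it Theorem A, needs only the one-term case $\|\beta_j\beta'_{jI\ell}\|_{L^m}\lesssim\sqrt m$ of the hypothesis.

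2. If both families are Gaussian, the products do not satisfy (2), so that step of [3] does not apply as written. For arbitrary independent sub-Gaussian families, conditioning on $\beta$ gives (2), and hence (7), with $m$ in place of $\sqrt m$. Taking $\delta=\varepsilon^{1/3}$ then bounds each of the two exceptional probabilities by $\exp(-c\varepsilon^{-2/3})$. For small $\varepsilon$, their sum is still below the total exceptional probability allowed in Theorem A.
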